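\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mC{{\mathbb C}}
\def\mZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}

\begin{document}

\title[Wahl degenerations of surfaces with $p_g=0$]
      {Wahl degenerations of surfaces of general type \\ with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J29; Secondary 14J10, 14J17, 14D06}

\keywords{$\mQ$-Gorenstein smoothing, Wahl singularity, stable surface}

\begin{abstract}
 We show that a complete $k$-dimensional family of stable surfaces with
 $p_g=q=0$ and singularities of class $T$ has a member with at least $k$
 more Wahl singularities, counted with multiplicity, than its general member.
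 We also give a formula for the Wahl singularities in a one-parameter family
 and a connectedness theorem for the boundary of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

 Severi asked whether a surface with $p_g=0$ and no first homology has to be
 rational. Dolgachev found elliptic counterexamples, and Barlow~\cite{B}
 found one of general type, which is simply connected and has $K^2=1$.

 Simply connected examples with $K^2=2,3,4$ are due to Y.~Lee and
 J.~Park~\cite{LP} and to H.~Park, J.~Park and D.~Shin~\cite{PPS3,PPS4}.
 Each of them is a $\mQ$-Gorenstein smoothing of a rational surface with
 \emph{Wahl singularities} $\frac{1}{n^2}(1,na-1)$. Very recently
 Szab\'o~\cite{Sz} reached $K^2=5,6$ by taking covers of singular Godeaux
 surfaces. Two questions are left open in~\cite[\S3]{PPS4}: whether the
 different singular surfaces with $K^2=4$ found there lead to the same
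 deformation type, and whether the method can work for $K^2\ge5$. Both are
 questions about how Wahl singularities are distributed in the compactified
 moduli space.

 In this paper we study that distribution. We do not settle the two
 questions, and we do not construct simply connected surfaces with $K^2=7$
 or $8$. What we prove is a partial converse to the method of~\cite{LP,PPS4}:
 as long as a surface with $p_g=0$ moves, it can be forced to acquire one
 more Wahl singularity, unless a worse singularity appears.

 Recall that a singularity of \emph{class $T$} is either a Du Val point or a
 point $\frac{1}{dn^2}(1,dna-1)$ with $n\ge2$ and $(a,n)=1$. These are the
 log terminal singularities which have a $\mQ$-Gorenstein
 smoothing~\cite{KSB}. A point of the second kind has a crepant partial
 resolution with $d$ Wahl singularities~\cite{BC}. So, for a surface $X$ with
 singularities of class $T$, we call the sum of the numbers $d$ over its
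 non-Gorenstein points the \emph{Wahl number} of $X$.

 The key ingredient is the sign of the local term in the orbifold
 Riemann--Roch formula for a family which lies \emph{inside} the boundary. We
 compare that formula with a relative Bogomolov inequality, in the spirit of
 Moriwaki~\cite{Mor}. The model is Borcherds' theorem~\cite{Bor} that the
 moduli space of Enriques surfaces is quasi-affine, and its proof by
 Riemann--Roch due to Pappas~\cite{Pap}. For families of smooth surfaces the
 comparison follows quickly from these known tools. The contribution here is
 to carry it out on the deeper strata. Our main theorem reads as follows.

\begin{theorem}\label{thm-main}
 Let $V$ be an irreducible closed subvariety of dimension $k$ in the moduli
 space of stable surfaces with $p_g=q=0$. Suppose that every surface in $V$
 has only singularities of class $T$, and that the general one has Wahl
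 number $w$. Then $V$ contains a surface with Wahl number at least $w+k$.
 Moreover
 \[ w+k\le \tfrac{16}{9}\,(9-K^2). \]
\end{theorem}

 Every component of the moduli space of minimal surfaces of general type with
 $p_g=0$ has dimension at least $10-2K^2$. Hence such a surface with
 $K^2\le4$ is deformation equivalent to a $\mQ$-Gorenstein smoothing (up to
 resolving Du Val points) of a stable surface which either has Wahl number at
 least $10-2K^2$ or is not log terminal. Theorem~\ref{thm-main} does not
 assume global smoothability, so it also applies to singular surfaces with
 $K^2\ge5$.

\begin{remark}
 For a one-parameter smoothing there is an exact formula for the Wahl
 singularities which occur; \S\ref{section:formula}. We also prove a
 connectedness theorem for the boundary, which bears on the first question
 of~\cite{PPS4}; \S\ref{section:boundary}.
\end{remark}

\bigskip

\section{Main degeneration}\label{section:main}

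 We work over $\mC$. Stable surfaces, their families and their projective
 moduli space are as in~\cite{Kbook}, and $p_g=h^2(\cO)$, $q=h^1(\cO)$. These
 numbers are constant in families. Thus $Rf_*\cO_{\cX}=\cO_S$ for any family
 $f:\cX\to S$ with $p_g=q=0$. We use the following known results.

\begin{enumerate}
 \item[(a)] Every irreducible closed subvariety of the moduli space is the
 image of a finite morphism from a normal projective variety which carries a
 family~\cite[2.7]{K90}.

 \item[(b)] For a family $f:\cX\to B$ over a smooth projective curve,
 $K_{\cX/B}$ is nef~\cite{Fuj}, and $K_{\cX/B}^3>0$ if the map from $B$ to
 the moduli space is not constant~\cite{PX}.

 \item[(c)] If $X$ is a log terminal stable surface, then its reflexive
 cotangent sheaf is $K_X$-semistable~\cite{Gue}. Hence its restriction to a
 general curve in $|mK_X|$ is semistable for $m$ large and
 divisible~\cite{Fle}.

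 \item[(d)] Every $\mQ$-Gorenstein deformation of $\frac{1}{dn^2}(1,dna-1)$
 is induced from
\begin{equation}\label{equation:versal}
 \{xy=z^{dn}+t_{d-1}z^{(d-1)n}+\dots+t_1z^n+t_0\}/\mu_n ,
\end{equation}
 where $\mu_n$ acts on $(x,y,z)$ with weights $(1,-1,a)$~\cite[\S3]{KSB}.
\end{enumerate}

 Put $t_d=1$. A fiber of \eqref{equation:versal} has only Du Val points away
 from the origin. Its Wahl number is the least $j$ such that $t_j\ne0$.

 Now let $f:\cX\to B$ be a family over a smooth projective curve whose general
 fiber $F$ is log terminal. We write $K=K_{\cX/B}$. Each pair
 $(\cX,f^{-1}(b))$ is log canonical and $f^{-1}(b)$ is Cartier, so every
 divisor whose center lies in a fiber has discrepancy $\ge0$. Thus $\cX$ is
 log terminal, and it has Du Val singularities at the general point of each
 singular curve contained in a fiber. Outside a finite set, $\cX$ is locally
 the product of a disc and a surface with quotient singularities.

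 By (b), $K+\varepsilon F$ is ample for every rational $\varepsilon>0$. By a
 \emph{test surface} we mean a general member
 \[ H\in |m(K+\varepsilon F)| \]
 with $m$ large and divisible. It avoids any given finite set, and it meets
 the singular curves of $\cX$ transversally. For such $m$ the linear system
 cuts out all of $|mK_F|$ on a fixed general fiber. So, by (c) and the
 openness of semistability, $\Omega_{\cX/B}$ is a semistable vector bundle on
 the general fiber of $H\to B$. We write $\hat c_2$ for the orbifold second
 Chern class.

\begin{proposition}\label{proposition:bogomolov}
 Let $H\to B$ be a surjective morphism from a projective surface with
 quotient singularities to a curve. Let $E$ be an orbifold vector bundle of
 rank $2$ on $H$ which is semistable on the general fiber. Then
 $4\hat c_2(E)\ge c_1(E)^2$.
\end{proposition}

\begin{proof}
 There is a finite cover of $H$ on which $E$ becomes an ordinary vector
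 bundle~\cite[\S2]{Mum}. We pull $E$ back to a resolution of this cover. Both
 Chern numbers are multiplied by the degree, and semistability on curves is
 preserved by finite pullback. So we may assume that $H$ is smooth.

 If $4c_2<c_1^2$, Bogomolov's theorem gives a line bundle $A\subset E$ such
 that $\xi=2A-c_1(E)$ has positive square and positive degree. By the Hodge
 index theorem $\xi$ has positive degree on each component of a general fiber.
 This contradicts semistability.
\end{proof}

\begin{proposition}\label{proposition:no-curve}
 Let $f:\cX\to B$ be a family of stable surfaces with $p_g=q=0$ over a smooth
 projective curve. Suppose that all fibers have only singularities of class
 $T$ and have the same Wahl number. Then the map from $B$ to the moduli space
 is constant.
\end{proposition}

\begin{proof}
 By \eqref{equation:versal}, a neighborhood of a point
 $\frac{1}{dn^2}(1,dna-1)$ contributes at most $d$ to the Wahl number of a
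 nearby fiber, with equality only if $t_0=\dots=t_{d-1}=0$. A neighborhood of a
 Gorenstein point contributes nothing. Hence $f$ is locally trivial at every
 non-Gorenstein point. After a finite base change these points form disjoint
 sections $\sigma_i$, of transversal type $\frac{1}{m_i}(1,q_i)$, along which
 the local groups have no monodromy.

 The Du Val points of the fibers form a closed set disjoint from the
 $\sigma_i$. After another finite base change they have a simultaneous
 minimal resolution $Y\to\cX$~\cite[Theorem 4.28]{KM}. The local resolutions
 glue, because they are unique over the general points of $B$. Then $Y$ is a
 compact complex orbifold, $Y\to B$ is a submersion of orbifolds, and
 $K_{Y/B}$ is the pullback of $K$. Apply
 Proposition~\ref{proposition:bogomolov} to $\Omega_{Y/B}$ on the preimage of
 a test surface, and let $\varepsilon\to0$. We get
\begin{equation}\label{equation:lower}
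 K\cdot\hat c_2(\Omega_{Y/B})\ge \tfrac14K^3 .
\end{equation}

 Next we apply Kawasaki's Riemann--Roch theorem~\cite{Kaw79} to $\cO_Y$. Let
 $u_i,v_i$ be the Chern roots of the conormal bundle of $\sigma_i$, so that
 $\deg(u_i+v_i)=K\cdot\sigma_i$. The theorem says
\[
 \chi(\cO_Y)=\int_Y \operatorname{td}(Y)+\sum_i\frac1{m_i}
 \sum_{\substack{\zeta^{m_i}=1\\ \zeta\ne1}}\int_{\sigma_i}
 \frac{\operatorname{td}(\sigma_i)}
      {(1-\zeta e^{u_i})(1-\zeta^{q_i}e^{v_i})}.
\]
 By the same theorem on a fiber, the terms which involve $c_1(B)$ add up to
 $\chi(\cO_F)\chi(\cO_B)$. This equals $\chi(\cO_Y)$, because
 $Rf_*\cO_{\cX}=\cO_B$. Hence the remaining terms add up to zero:
\[
 -\frac{K\cdot\hat c_2(\Omega_{Y/B})}{24}+\sum_i\frac1{m_i}\sum_{\zeta\ne1}
 \left(\frac{\zeta\,\deg u_i}{(1-\zeta)^2(1-\zeta^{q_i})}
      +\frac{\zeta^{q_i}\deg v_i}{(1-\zeta)(1-\zeta^{q_i})^2}\right)=0 .
\]
 The number $\zeta/(1-\zeta)^2$ is unchanged under $\zeta\mapsto\zeta^{-1}$,
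 and $(1-\zeta^{q_i})^{-1}+(1-\zeta^{-q_i})^{-1}=1$. Therefore the
 coefficient of $\deg u_i$ is
\[
 \frac1{2m_i}\sum_{\zeta\ne1}\frac{\zeta}{(1-\zeta)^2}
 =-\frac{m_i^2-1}{24m_i}.
\]
 It does not depend on $q_i$, and the coefficient of $\deg v_i$ is the same.
 We obtain
\begin{equation}\label{equation:RR}
 K\cdot\hat c_2(\Omega_{Y/B})
 +\sum_i\Bigl(m_i-\frac1{m_i}\Bigr)K\cdot\sigma_i=0 .
\end{equation}
 Since $K$ is nef, \eqref{equation:lower} and \eqref{equation:RR} give
 $K^3\le0$. The assertion follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 We use induction on $k$, the case $k=0$ being trivial. Let $S\to V$ be as
 in (a), and let $Z\subsetneq S$ be the locus where the Wahl number exceeds
 $w$. If $k>0$, then $S$ contains a complete curve, so $Z\ne\emptyset$ by
 Proposition~\ref{proposition:no-curve}.

 Let $s\in Z$, and let $P_1,\dots,P_r$ be the non-Gorenstein points of the
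 fiber over $s$. Near $P_i$ the family is induced from
 \eqref{equation:versal} by functions $t_{i,j}$ on the germ $(S,s)$, which is
 irreducible because $S$ is normal. Let $j_i$ be the least $j$ such that
 $t_{i,j}$ is not identically zero. Then $w=\sum j_i$, and near $s$ the set
 $Z$ is the zero set of the single function $\prod_i t_{i,j_i}$. So $Z$ has
 pure dimension $k-1$. The first assertion follows by applying the induction
 hypothesis to the image of a component of $Z$.

 It remains to bound the Wahl number $w(X)$ of a surface $X$ in $V$. Let
 $G_P$ and $\mu_P$ be the local group and the Milnor number of a singular
 point $P$. Noether's formula reads $K_X^2+e(X)+\sum\mu_P=12$. Hence the
 orbifold Euler number is
\[ e_{\mathrm{orb}}(X)=12-K_X^2-\sum_P\Bigl(\mu_P+1-\frac1{|G_P|}\Bigr). \]
 Every summand is positive, and a point $\frac1{dn^2}(1,dna-1)$ contributes
 $d-\frac1{dn^2}\ge\frac34d$. The orbifold Bogomolov--Miyaoka--Yau inequality
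 $K_X^2\le3e_{\mathrm{orb}}(X)$ of~\cite{Meg} now gives
 $w(X)\le\frac{16}9(9-K_X^2)$.
\end{proof}

\begin{remark}
 For $K^2=8$ the bound is $w+k\le1$. Thus a family of fake quadrics with at
 least two moduli always has a stable limit which is not log terminal.
\end{remark}

\bigskip

\section{A formula and an example}\label{section:formula}

 In this section we count the Wahl singularities in a one-parameter smoothing.
 Let $f:\cX\to B$ be a family of stable surfaces with $p_g=q=0$ and $K_F^2=c$
 over a smooth projective curve. We assume that the general fiber is smooth
 and that all fibers have only singularities of class $T$. At a
 non-Gorenstein point $P$ the total space has the form
 $\{xy=g(z^{n_P},t)\}/\mu_{n_P}$, where $t$ is a local parameter on $B$. Let
 $k_P$ be the order of vanishing of $g(0,t)$, and put
\[ \delta(f)=\sum_P k_P\Bigl(n_P-\frac1{n_P}\Bigr). \]
 Both $\delta(f)$ and $K^3$ are multiplied by the degree under a finite base
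 change.

 After such a base change there is a small analytic modification $Y\to\cX$
 such that the fibers of $h:Y\to B$ have only Wahl
 singularities~\cite{BC,KM}. The Milnor fiber of a Wahl singularity is a
 rational homology ball, so the sheaves $R^ih_*\mR$ are local systems. They
 vanish for odd $i$. Their monodromy is finite, since it preserves $K_F$ and
 the definite lattice $K_F^\perp$. So we may assume that it is trivial.
 Then the Leray spectral sequence degenerates, and there are classes
 $\alpha_1,\dots,\alpha_{9-c}\in H^2(Y,\mR)$ with
\[ \alpha_i\cdot K\cdot F=0,\qquad \alpha_i\cdot\alpha_j\cdot F=-\delta_{ij}. \]

\begin{theorem}\label{thm-formula}
 We have
\[ \delta(f)=\frac{K^3}{c}-\sum_{i=1}^{9-c}K\cdot\alpha_i^2, \]
 and $K\cdot\alpha_i^2\le0$ for every $i$. Moreover
 $K^3\le\min(c,4)\,\delta(f)$.
\end{theorem}

\begin{proof}
 The threefold $\cX$ is terminal, and its basket at $P$ consists of $k_P$
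 points of index $n_P$. So Reid's formula~\cite[(10.3)]{Reid} gives
 $K_{\cX}\cdot c_2(\cX)=\delta(f)-24\chi(\cO_B)$. The map $f$ is smooth
 outside a finite set, and there $c_2(\cX)=c_2(\Omega_{\cX/B})+K\cdot f^*K_B$.
 Using $K_F^2+c_2(F)=12$, we get
\begin{equation}\label{equation:delta}
 K\cdot c_2(\Omega_{\cX/B})=\delta(f),
\end{equation}
 where the left side is computed on test surfaces.
 Proposition~\ref{proposition:bogomolov} gives $K^3\le4\delta(f)$.

 Next we compute $c_2$ by the standard K\"unneth decomposition of the
 diagonal. By the Leray--Hirsch theorem, $H^*(Y,\mR)$ is free over
 $H^*(B,\mR)$ with basis $1,K,\alpha_i,p$, where $p\in H^4(Y,\mR)$ satisfies
 $p\cdot F=1$. Adding multiples of $K\cdot F$ and $\alpha_i\cdot F$ to $p$, we
 arrange that $p\cdot K=p\cdot\alpha_i=0$. Call this basis $(b_\nu)$. For the
 pairing given by integration along the fibers, the dual basis $(b_\nu^\vee)$
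 is $p,K/c,-\alpha_i,1$.

 A test surface $H$ avoids the critical points of $f$, so we may regard it as a
 smooth surface in $Y$. The family $H\times_BY\to H$ has a tautological
 section $\sigma$, near which it is a submersion. The cohomology class
 $[\sigma]$ has the property that the fiber integral of $[\sigma]\cdot y$ is
 $\sigma^*y$ for every class $y$. Hence $[\sigma]=\sum_\nu(b_\nu|_H)\,
 b_\nu^\vee$. Restricting to $\sigma$, we find
\[
 c_2(\Omega_{\cX/B})|_H=\sum_\nu (b_\nu b_\nu^\vee)|_H
 =\Bigl(2p+\frac{K^2}{c}-\sum_i\alpha_i^2\Bigr)\Big|_H .
\]
 Letting $\varepsilon\to0$ and using \eqref{equation:delta}, we obtain the
 formula.

 Finally $H^2(Y,\cO_Y)=0$, so each $\alpha_i$ is a real combination of
 classes of line bundles. On $H$ it is orthogonal to the fibers of $H\to B$.
 The Hodge index theorem gives $\alpha_i^2\cdot H\le0$, and hence
 $K\cdot\alpha_i^2\le0$. Therefore $K^3\le c\,\delta(f)$.
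\end{proof}

\subsection*{Example}

 A Campedelli surface with fundamental group $(\mZ/2)^3$ is a cover of $\mP^2$
 branched along seven lines $L_g$, one for each $g\ne0$ in $(\mZ/2)^3$;
 see~\cite{AP}. Fix six general lines. Let the seventh, $L_{g_0}$, move in a
 general pencil, pulled back by a general double cover $B=\mP^1\to\mP^1$. The
 resulting cover $\cX$ of $\mP^2\times B$ is a family as above with $c=2$. The
 class $K$ is the pullback of the class of bidegree $(\frac12,1)$, so $K^3=6$.
 In six fibers $L_{g_0}$ passes through a point $L_g\cap L_{g'}$ with
 $g+g'=g_0$. Over each such point $\cX$ has two singularities
 $\frac12(1,1,1)$, and there are no other non-Gorenstein points. Thus
 $\delta(f)=18$, and Theorem~\ref{thm-formula} gives
 $\sum K\cdot\alpha_i^2=-15$.

\bigskip

\section{Boundary divisors of the moduli space}\label{section:boundary}

 In this section we allow arbitrary stable limits. Let $M$ be an irreducible
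 component of the moduli space of canonical models of surfaces of general
 type with $p_g=0$, and let $\overline M$ be its closure in the moduli space of
 stable surfaces. By a \emph{boundary divisor} we mean an irreducible divisor
 in $\overline M$ which parametrizes non-Gorenstein surfaces. We call it
 \emph{log terminal} if its general member is log terminal, and hence has only
 singularities of class $T$.

\begin{theorem}\label{thm-connected}
 Suppose that $\dim M\ge2$, which is automatic if $K^2\le4$. Then at most one
 connected component of the union of the boundary divisors of $\overline M$
 consists entirely of log terminal boundary divisors.
\end{theorem}

 For a family $f:\cX\to S$ and for $m$ such that $mK_{\cX/S}$ is Cartier, the
 class of $\det Rf_*\cO(mK_{\cX/S})$ is a polynomial in $m$ of degree at most
 $3$ with $\mQ$-Cartier coefficients~\cite{KnM}. We write its cubic
 coefficient as $\kappa/6$ and its linear coefficient as $(\kappa+\gamma)/12$.
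 The classes $\kappa$ and $\gamma$ commute with base change.

 Suppose that $S=B$ is a smooth projective curve and that the general fiber is
 log terminal. Let $Y\to\cX$ be a resolution, and write $K_{Y/B}=K+E$ and
 $c_2(Y/B)=c_2(Y)-K_{Y/B}\cdot f^*K_B$. Since $\cX$ has rational
 singularities and $K^2\cdot E=0$, the Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{equation:gamma}
 \deg\kappa=K^3,\qquad \deg\gamma=K\cdot\bigl(E^2+c_2(Y/B)\bigr).
\end{equation}
 If $p_g=q=0$, the constant term gives in addition
\begin{equation}\label{equation:constant}
 (K+E)\cdot c_2(Y/B)=0 .
\end{equation}

\begin{proposition}\label{proposition:positive}
 If the general fiber of $f:\cX\to B$ has only singularities of class $T$, then
 $\deg\gamma\ge\frac14K^3$.
\end{proposition}

\begin{proof}
 Choose $Y$ to be the minimal resolution over the general point of each
 singular curve of $\cX$, and let $H$ be a test surface. The singular points
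 $P$ of $H$ are of class $T$. Let $\ell_P$ be the number of exceptional curves
 over $P$, and let $Z_P$ be the discrepancy divisor. Comparing the Euler
 number of the minimal resolution of $H$ with the orbifold Euler number of
 $H$, we get
\begin{multline*}
 H\cdot\bigl(E^2+c_2(Y/B)\bigr)\\
 =H\cdot\bigl(\hat c_2(\cX)-K\cdot f^*K_B\bigr)
 +\sum_P\Bigl(Z_P^2+\ell_P+1-\frac1{|G_P|}\Bigr).
\end{multline*}
 For a singularity of class $T$ the number $Z_P^2+\ell_P$ is the Milnor
 number. So the last sum is nonnegative.

 The fibers of $f$ are reduced. Hence, in orbifold charts, the map
 $f^*\Omega_B|_H\to\Omega_{\cX}|_H$ vanishes at only finitely many points.
 Its cokernel $Q$ is a torsion-free orbifold sheaf of rank $2$ with
 $c_1(Q)=K|_H$ and $\hat c_2(Q)=H\cdot(\hat c_2(\cX)-K\cdot f^*K_B)$.
 Passing to the double dual keeps $c_1$ and does not increase $\hat c_2$. So
 Proposition~\ref{proposition:bogomolov} gives
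 $\hat c_2(Q)\ge\frac14K^2\cdot H$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{proposition:effective}
 Let $f:\cX\to S$ be a family of stable surfaces with $p_g=q=0$ over a smooth
 projective surface, whose general fiber has only Du Val points. Let
 $B_1,\dots,B_r$ be the irreducible curves over which the fibers are not
 Gorenstein. Then $\gamma$ is numerically equivalent to $\sum a_jB_j$ with all
 $a_j>0$.
\end{proposition}

\begin{proof}
 For a general very ample curve $C\subset S$, the threefold $\cX_C$ is
 canonical, by the discrepancy estimate in \S\ref{section:main}. Hence $\cX$ is
 canonical after removing finitely many fibers. Take a crepant terminalization
 $\cX'\to\cX$~\cite[1.4.3]{BCHM} and a resolution $Y\to\cX'$ which is an
 isomorphism over the smooth locus. The discrepancy divisor $E$ lies over the
 singular locus of $\cX'$, which has dimension at most one. Therefore
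\[ D=-f_*\bigl(E\cdot c_2(Y/S)\bigr) \]
 is a well-defined $\mQ$-divisor supported on the image of $E$ in $S$. Here
 $c_2(Y/S)$ is the second Chern class of the virtual relative tangent bundle.

 For general $C$, the threefold $\cX'_C$ is terminal, $Y_C$ is a resolution of
 it, and $E|_{Y_C}$ is contracted to points. So \eqref{equation:gamma} and
 \eqref{equation:constant} give $\gamma\cdot C=D\cdot C$. Hence $\gamma$ is
 numerically equivalent to $D$.

 The coefficient of a curve in $D$ is $-E_b\cdot c_2(Y_C)$, where $b$ is a
 point at which $C$ meets that curve and $E_b$ is the part of $E|_{Y_C}$ over
 $b$. By the local form of Reid's formula (\cite[\S2]{Kaw86},
 \cite[\S10]{Reid}), this number is the sum of $n-\frac1n$ over the indices $n$
 in the baskets of $\cX'_C$ above $b$. It is nonnegative, and it vanishes
 exactly when $K_{\cX'_C}$ is Cartier along that fiber. By the base point free
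 theorem, this happens exactly when $K_{\cX_C}$ is Cartier there, that is,
 when $f^{-1}(b)$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-connected}]
 Suppose that $\Gamma_1$ and $\Gamma_2$ are two such connected components.
 Take a finite cover of $\overline M$ as in (a), and let $S$ be a general
 complete intersection surface in it. Then $S$ is normal. It meets the
 preimage of each $\Gamma_i$ in a nonempty union of curves, and the general
 fiber over each of these curves has only singularities of class $T$.

 Apply Proposition~\ref{proposition:effective} to a resolution of $S$, and push
 the result forward. With Mumford's intersection product on $S$, we get
\[ \gamma\equiv D_1+D_2+D', \]
 where $D_i$ is a nonzero effective $\mQ$-divisor lying over $\Gamma_i$, and
 $D'$ lies over the other connected components. The three supports are
 disjoint. By Proposition~\ref{proposition:positive} and (b),
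\[ D_i^2=\gamma\cdot D_i\ge\tfrac14\,\kappa\cdot D_i>0\qquad(i=1,2). \]
 Since $D_1\cdot D_2=0$, this contradicts the Hodge index theorem.
\end{proof}

\begin{remark}
 1. The chains $C_{252,145}$ and $C_{183,38}$ of~\cite{PPS4} give smoothable
 stable surfaces with $K^2=4$. By \eqref{equation:versal}, each lies on a log
 terminal boundary divisor. Theorem~\ref{thm-main} shows that the general
 member of each of these divisors degenerates further, either to a surface with
 larger Wahl number or to one which is not log terminal. Suppose now that the
 two smoothings lie in the same irreducible component. Then
 Theorem~\ref{thm-connected} shows that either the two divisors are joined by a
 chain of log terminal boundary divisors, or one of them is joined to a
 boundary divisor which is not log terminal. We do not know which case occurs,
 or whether the components coincide.\\
 2. Some hypothesis on the general fiber is needed in
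 Proposition~\ref{proposition:positive}. Take the product of a fixed curve of
 genus at least $2$ with a nonconstant family of stable curves all of whose
 components are rational. Here $\gamma$ is a multiple of the Hodge class of the
 family of curves, so $\deg\gamma=0$, while $K^3>0$. These surfaces have
 $p_g>0$. We do not know whether $\gamma$ is nef on $\overline M$ when $p_g=0$.
 If it is, then the union of all boundary divisors is connected whenever
 $\dim M\ge2$.
\end{remark}

\bigskip

\begin{thebibliography}{99}

 \bibitem{AP} V. Alexeev and R. Pardini, {\it Explicit compactifications of
 moduli spaces of Campedelli and Burniat surfaces}, arXiv:0901.4431.

 \bibitem{B} R. Barlow, {\it A simply connected surface of general type with
 $p_g=0$}, Invent. Math. \textbf{79} (1985), 293--301.

 \bibitem{BC} K. Behnke and J. Christophersen, {\it $M$-resolutions and
 deformations of quotient singularities}, Amer. J. Math. \textbf{116} (1994),
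 881--903.

 \bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, {\it Existence
 of minimal models for varieties of log general type}, J. Amer. Math. Soc.
 \textbf{23} (2010), 405--468.

 \bibitem{Bor} R. Borcherds, {\it The moduli space of Enriques surfaces and the
 fake monster Lie superalgebra}, Topology \textbf{35} (1996), 699--710.

 \bibitem{Fle} H. Flenner, {\it Restrictions of semistable bundles on projective
 varieties}, Comment. Math. Helv. \textbf{59} (1984), 635--650.

 \bibitem{Fuj} O. Fujino, {\it Semipositivity theorems for moduli problems},
 Ann. of Math. \textbf{187} (2018), 639--665.

 \bibitem{Gue} H. Guenancia, {\it Semistability of the tangent sheaf of singular
 varieties}, Algebr. Geom. \textbf{3} (2016), 508--542.

 \bibitem{Kaw86} Y. Kawamata, {\it On the plurigenera of minimal algebraic
 $3$-folds with $K\equiv0$}, Math. Ann. \textbf{275} (1986), 539--546.

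 \bibitem{Kaw79} T. Kawasaki, {\it The Riemann--Roch theorem for complex
 $V$-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

 \bibitem{KnM} F. Knudsen and D. Mumford, {\it The projectivity of the moduli
 space of stable curves I}, Math. Scand. \textbf{39} (1976), 19--55.

 \bibitem{K90} J. Koll\'ar, {\it Projectivity of complete moduli},
 J. Differential Geom. \textbf{32} (1990), 235--268.

 \bibitem{Kbook} J. Koll\'ar, {\it Families of varieties of general type},
 Cambridge Tracts in Mathematics \textbf{231}, Cambridge University Press, 2023.

 \bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic
 varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University
 Press, 1998.

 \bibitem{KSB} J. Koll\'ar and N. Shepherd-Barron, {\it Threefolds and
 deformations of surface singularities}, Invent. Math. \textbf{91} (1988),
 299--338.

 \bibitem{LP} Y. Lee and J. Park, {\it A simply connected surface of general
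 type with $p_g=0$ and $K^2=2$}, Invent. Math. \textbf{170} (2007), 483--505.

 \bibitem{Meg} G. Megyesi, {\it Generalisation of the Bogomolov--Miyaoka--Yau
 inequality to singular surfaces}, Proc. London Math. Soc. \textbf{78} (1999),
 241--282.

 \bibitem{Mor} A. Moriwaki, {\it Relative Bogomolov's inequality and the cone of
 positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc.
 \textbf{11} (1998), 569--600.

 \bibitem{Mum} D. Mumford, {\it Towards an enumerative geometry of the moduli
 space of curves}, Arithmetic and geometry II, Progr. Math. \textbf{36},
 Birkh\"auser, 1983, 271--328.

 \bibitem{Pap} G. Pappas, {\it Grothendieck--Riemann--Roch and the moduli of
 Enriques surfaces}, Math. Res. Lett. \textbf{15} (2008), 117--120.

 \bibitem{PPS3} H. Park, J. Park and D. Shin, {\it A simply connected surface of
 general type with $p_g=0$ and $K^2=3$}, Geom. Topol. \textbf{13} (2009),
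 743--767.

 \bibitem{PPS4} H. Park, J. Park and D. Shin, {\it A simply connected surface of
 general type with $p_g=0$ and $K^2=4$}, Geom. Topol. \textbf{13} (2009),
 1483--1494.

 \bibitem{Reid} M. Reid, {\it Young person's guide to canonical singularities},
 Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.

 \bibitem{Sz} Z. Szab\'o, {\it Three minimal surfaces with $p_g=0$ and
 $(K^2,|\pi_1|)=(8,875),(6,1),(5,1)$}, arXiv:2612.39521.

\end{thebibliography}
\end{document}
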